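# Optimal arithmetic conditions for stable manifolds of nilpotent parabolic tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cufí-Cabré and Fontich proved that a nilpotent parabolic torus has an analytic stable manifold if its frequency is Diophantine and two orders of vanishing satisfy $2p>k-1$. We determine, for all $k$ and $p$, exactly which frequencies guarantee an analytic stable manifold. If $2p>k-1$, every non-resonant frequency does. If $2p=k-1$, the optimal condition involves the double logarithm of the small divisors, and the manifold is $C^\infty$ for every non-resonant frequency. If $2p<k-1$, the optimal condition involves their logarithm, and without it the stable set need not even lie in a Hölder hypersurface.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $k\ge2$, $p\ge1$ and $\omega\in\mathbb R^d$. Let $\mathcal F(k,p,\omega)$ be the class of real-analytic maps $F:(x,y,\theta)\mapsto(x',y',\theta')$, defined near $\mathcal T=\{0\}\times\mathbb T^d\subset\mathbb R^2\times\mathbb T^d$, of the form

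$$
\begin{aligned}
x'&=x+c(\theta)y+y\,O(|(x,y)|)+O(x^k),\\
y'&=y+a(\theta)x^k+y\,O(|(x,y)|^{k-1})+O(x^{k+1}),\\
\theta'&=\theta+\omega+O(|(x,y)|^p),
\end{aligned}\tag{1}
$$

whose averages satisfy $\bar a,\bar c>0$. This class contains the reduced forms of [CF]. Put

$$m=k-1,\qquad q=2p,\qquad \gamma=\frac{k+1}2,\qquad w_*=-\sqrt{\bar a/(\gamma\bar c)}.$$

Let $W_\rho$ be the set of points whose forward orbit stays in $\{0<x\le\rho,\ |y|\le\rho\}$. By Lemma 1 below, its germ along $\mathcal T$ is the same for all small $\rho$. We call this germ the *stable set* $W$.

For $l\in\mathbb Z^d\setminus\{0\}$ let $\delta_l=\operatorname{dist}(l\cdot\omega,\mathbb Z)$. The frequency is *non-resonant* if all $\delta_l>0$. In that case set

$$\beta_1(\omega)=\limsup_{|l|\to\infty}\frac{\log(1/\delta_l)}{|l|},\qquad \beta_2(\omega)=\limsup_{|l|\to\infty}\frac{\log\log(1/\delta_l)}{|l|}.$$

Diophantine frequencies have $\beta_1=0$, and $\beta_1=0$ implies $\beta_2=0$.

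### Previous results

The main theorem of Cufí-Cabré and Fontich [CF] assumes that $\omega$ is Diophantine and $2p>k-1$. It gives a unique stable manifold, analytic for $x>0$, with a parameterization solving $F\circ K=K\circ R$ for a polynomial $R$.

Baldomá, Fontich and Martín treat tori whose normal linear part is the identity. Their existence theorems [BFM1, BFM2] also assume a Diophantine frequency. The a posteriori theorem of [BFM1] dispenses with this if the leading coefficients are independent of $\theta$ and an approximate solution is given. The paper [BFM2] covers the analogue of the regime $2p\le k-1$, so the Diophantine case of Theorem A below is close to their work. The recent extension [BMS] concerns fixed points in Banach spaces. Ponce [P] studied parabolic curves of fibred holomorphic maps over irrational rotations, where the angle is not coupled to the other variable.

The constructions in [CF, BFM1, BFM2] begin by solving cohomological equations over the rotation. When $\beta_1(\omega)>0$, these equations need not have analytic solutions.

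### New results

**Theorem A.** *Let $\omega$ be non-resonant and $F\in\mathcal F(k,p,\omega)$. Suppose that $2p\ge k-1$ or $\beta_1(\omega)=0$. Then $W$ is the graph of a $C^\infty$ function*
$$y=\phi(x,\theta)=(w_*+o(1))\,x^{(k+1)/2},\qquad 0<x<\rho,\quad\theta\in\mathbb T^d.$$
*The function $\phi$ is real-analytic in each of the following cases:*

1. *$2p>k-1$;*
2. *$2p=k-1$ and $\beta_2(\omega)=0$;*
3. *$2p<k-1$ and $\beta_1(\omega)=0$.*

**Theorem B.** *Let $\omega$ be non-resonant.*

1. *If $2p=k-1$ and $\beta_2(\omega)>0$, there is $F\in\mathcal F(k,p,\omega)$ for which $\phi$ is not analytic on any $(0,\rho)\times\mathbb T^d$.*
2. *If $2p<k-1$ and $\beta_1(\omega)>0$, there is $F\in\mathcal F(k,p,\omega)$ with the following property. Arbitrarily close to $\mathcal T$ there are points near which $W$ is not contained in the graph of a Hölder function in any $C^1$ chart. In particular, $W$ is not a $C^1$ hypersurface.*

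Non-resonance is necessary. If $\delta_l=0$, consider the map $(x+y,\ y+(1+2\cos2\pi l\cdot\theta)x^k,\ \theta+\omega)$. Over the invariant open set $1+2\cos2\pi l\cdot\theta<0$, an orbit in $W$ would give a positive sequence with $x_{n+2}-2x_{n+1}+x_n=-\mathrm{const}\cdot x_n^k$. A positive concave sequence is non-decreasing, so this is impossible.

We therefore have a complete classification.

| | $W$ is an analytic graph for every $F\in\mathcal F(k,p,\omega)$ iff | $W$ is a $C^1$ (or $C^\infty$) graph for every $F\in\mathcal F(k,p,\omega)$ iff |
|---|---|---|
| $2p>k-1$ | $\omega$ non-resonant | $\omega$ non-resonant |
| $2p=k-1$ | $\omega$ non-resonant, $\beta_2=0$ | $\omega$ non-resonant |
| $2p<k-1$ | $\omega$ non-resonant, $\beta_1=0$ | $\omega$ non-resonant, $\beta_1=0$ |

The invariance equation and the case of vector fields also extend.

**Corollary C.**

1. *If $2p>k-1$ and $\omega$ is non-resonant, $W$ has an analytic parameterization $K$ on $(0,\rho)\times\mathbb T^d$ such that*
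$$F(K(u,\theta))=K\big(u+\tfrac12\bar c\,w_*u^k,\ \theta+\omega\big),$$
$$K(u,\theta)=\big(u^2(1+o(1)),\ w_*u^{k+1}(1+o(1)),\ \theta+O(u^{2p-k+1})\big).$$
2. *Theorem A holds for vector fields whose components are the increments $(x'-x,\ y'-y,\ \theta'-\theta)$ in (1), with $\delta_l=\min(|l\cdot\omega|,\frac12)$. Quasiperiodic time dependence is included by adding angles.*

Unlike [CF], we make no claim about differentiability at $u=0$. Optimality refers to the whole class $\mathcal F(k,p,\omega)$: in our counterexamples the coefficient of $x^p$ in $\theta'$ has zero average.

The proof of Theorem A combines four classical tools: a McGehee-type blow-up, Bogolyubov averaging, Hadamard's graph transform, and Bernstein–Moser approximation on shrinking complex domains. When $2p\ge k-1$ we average over dyadic time intervals and solve no cohomological equation. Theorem B comes from temporary mode locking near very good resonances.

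Throughout, $C$ and $c$ (without an argument) denote positive constants that may change from line to line.

## 2. Localization and blow-up

Set $x=u^2$ and $y=u^{k+1}w$. For bounded $w$, the map (1) becomes

$$
\begin{aligned}
u'&=u+u^{m+1}\big(\tfrac12c(\theta)w+O(u)\big),\\
w'&=w+u^m\big(a(\theta)-\gamma c(\theta)w^2+O(u)\big),\\
\theta'&=\theta+\omega+O(u^q),
\end{aligned}\tag{2}
$$

with analytic remainders. Along an orbit with bounded $w$, the quantity $u^{-m}$ has bounded increments. Hence $\sum u_n^m=\infty$.

**Lemma 1.** *Let $\omega$ be non-resonant. For every $\varepsilon>0$ there is $\rho>0$ such that $|w-w_*|<\varepsilon$ on $W_\rho$. For small $\rho$, orbits in $W_\rho$ satisfy $x_n\le2x_0$ and $x_n\to0$.*

*Proof.* Assume $\varepsilon<|w_*|/2$. The iterate $F^T$ has the form (1), with $a,c$ replaced by their Birkhoff sums $a_T,c_T$. By unique ergodicity we can fix $T$ such that $a_T,c_T\ge1$ and

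$$a_T-\gamma c_Tw^2\ge1\ \text{ if }|w|\le|w_*|-\varepsilon,\qquad a_T-\gamma c_Tw^2\le-1\ \text{ if }|w|\ge|w_*|+\varepsilon.$$

In this proof primes denote images under $F^T$. Put $w_1=|w_*|/4$. Take $M$ large and then $\rho$ small. We exclude four regions from $W_\rho$.

*The region $w\ge w_1$.* Here $x^k=o(y)$, so $x+y/2\le x'\le x+Cy$. Also $y'\ge y/2$. If $w\ge M$, then $x'^\gamma\le Cy(M^{-1}+\rho^{\gamma-1})$, so $w'\ge w_1$. If $w_1\le w\le M$, then $w'\ge w_1$ by (2). The orbit thus stays in the region and satisfies $x'\ge x+w_1x^\gamma/2$ forever, which is impossible.

*The region $w_*+\varepsilon\le w<w_1$.* Here $w'\ge w+u^m/2$, so the orbit enters the previous region.

*The region $w\le-M$.* Put $s=-y/x$. If $s\ge2$ then $x'<0$, so $s<2$ on $W_\rho$. Since $x^{k-1}\le s^2/M^2$, (1) gives $x'/x\le1-s/2$ and $y'/y\ge1-s/4$. Hence $w'\le w$ and $s'\ge s(1+s/4)$. Iterating contradicts $s<2$.

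*The region $-M<w\le w_*-\varepsilon$.* Here $w'\le w-u^m/2$, so the orbit enters the previous region.

This proves the first claim. It now follows from (2) that $u'\le u-cu^{m+1}$. Between multiples of $T$, $u$ changes by a factor $1+O(u^m)$. This proves the second claim. ∎

Theorem A follows from Lemma 1 and the next theorem, applied to (2) with $v=w-w_*$.

**Theorem D.** *Let $m,q\ge1$ be integers, let $\omega$ be non-resonant, and let*
$$G(u,v,\theta)=(u+u^{m+1}f,\ v+u^mg,\ \theta+\omega+u^qh),$$
*where $f,g,h$ are real-analytic near $\{0\}\times\{0\}\times\mathbb T^d\subset\mathbb R\times\mathbb R^{d'}\times\mathbb T^d$. Write $\bar f(v),\bar g(v)$ for the averages at $u=0$. Assume that $\bar f(0)<0$, that $\bar g(0)=0$, and that the eigenvalues of $\Lambda=D\bar g(0)$ have positive real parts. Assume also that $q\ge m$ or $\beta_1(\omega)=0$.*

*Then for every small $\kappa>0$ there is $\rho>0$ with the following property. For each $(u,\theta)\in(0,\rho)\times\mathbb T^d$ there is exactly one $v=\varphi(u,\theta)$ whose forward orbit stays in $\{0<u\le\kappa,\ |v|\le\kappa\}$, and along this orbit $u_n\le2u$. The function $\varphi$ is $C^\infty$. It is analytic if $q>m$, if $q=m$ and $\beta_2=0$, or if $q<m$ and $\beta_1=0$.*

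Theorem D also applies to the maps of [BFM1], after the substitution $y=xv$. In their notation $m=N-1$, $q=P$ and $\Lambda=\bar B+\bar aI$. Their analytic stable manifold, obtained for $P\ge N$, therefore exists for every non-resonant frequency.

## 3. A graph transform lemma

Write $X=(b,\eta)$, with $b=(\xi,\vartheta)\in\mathbb C\times\mathbb C^d$ and $\eta\in\mathbb C^{d'}$. We use the maximum of Hermitian norms on the three factors. Fix $\sigma>0$ and put

$$D_i=\{|\xi|\le i,\ |\operatorname{Im}\vartheta|\le i\sigma,\ |\eta|\le i\},\qquad B=\{|\xi|<\tfrac34,\ |\operatorname{Im}\vartheta|<\tfrac\sigma2\}.$$

Consider maps

$$P_j(X)=(\ell\xi,\ \vartheta+\alpha_j,\ A\eta)+E_j(X),\qquad j\ge0.\tag{3}$$

Here $\ell\in\{\frac12,1\}$, the vectors $\alpha_j$ and the matrix $A$ are real, and $\|A^{-1}\|=\mu<1$. The $E_j$ are holomorphic on $D_2$, real at real points, and bounded by $\varepsilon$.

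Let $\pi$ be the factorwise nearest-point projection onto $D_1$. Define $\hat P_j$ on the whole space by replacing $E_j$ with $\hat E_j=E_j\circ\pi$. An *orbit* is a sequence with $X_{j+1}=\hat P_j(X_j)$. A *segment* is a finite orbit $X_0,\dots,X_J$ with $\eta_J=0$.

**Lemma 2.** *For small $\varepsilon$ the following hold.*

(a) *For every $b_0$ there is exactly one $\eta_0=\Phi(b_0)$ whose orbit has bounded $\eta_j$. The function $\Phi$ is 1-Lipschitz and real at real points. On these orbits, and on all segments, $|\eta_j|\le C\varepsilon$.*

(b) *If all segments with $b_0\in B$ lie in the interior of $D_1$, then $\Phi$ is holomorphic on $B$.*

(c) *If $\ell=\frac12$ and $\varepsilon$ is small depending on $s$, then $\Phi$ is $C^s$ on the real points of $B$.*

*Proof.* By Cauchy's estimates, $\operatorname{Lip}\hat E_j\le C\varepsilon$. Given a bounded 1-Lipschitz function $\Psi$, the condition $\hat P_j(b,\eta)\in\operatorname{graph}\Psi$ reads

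$$\eta=A^{-1}\big[\Psi\big((\ell\xi,\vartheta+\alpha_j)+\hat E_j^b(b,\eta)\big)-\hat E_j^\eta(b,\eta)\big].$$

The right side has Lipschitz constant at most $C\varepsilon$ in $\eta$ and at most $\mu(1+C\varepsilon)$ in $b$. Hence the unique solution $\eta=\Gamma_j\Psi(b)$ is 1-Lipschitz. Moreover $\sup|\Gamma_j\Psi|\le\mu(\sup|\Psi|+\varepsilon)$, and $\Gamma_j$ contracts the supremum distance by a factor $\mu_1=(1+\mu)/2$.

The functions $\Phi_{j,J}=\Gamma_j\cdots\Gamma_{J-1}0$ are therefore bounded by $C\varepsilon$, and they converge at rate $\mu_1^{J-j}$ to functions $\Phi_j$. Segments lie on the graphs of the $\Phi_{j,J}$. The sequence of graphs of the $\Phi_j$ is invariant, and the vertical distance to it grows by a factor at least $\mu^{-1}-C\varepsilon>1$ at each step. This proves (a), with $\Phi=\Phi_0$.

If the segment of length $J$ over $b_0$ lies in the interior of $D_1$, then $\Phi_{0,J}$ is holomorphic near $b_0$, by the implicit function theorem and descending induction on $j$. This proves (b).

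If $\ell=\frac12$, real segments starting over $B$ stay at a fixed distance from $\partial D_1$. Along segments, the map $b_j\mapsto b_{j+1}$ is $(1+C\varepsilon)$-Lipschitz. So $\Phi_{0,J+1}-\Phi_{0,J}$ is holomorphic within distance $c(1+C\varepsilon)^{-J}$ of the real points of $B$. Its $C^s$ norm is thus $O(\mu_1^J(1+C\varepsilon)^{sJ})$, which is summable for small $\varepsilon$. ∎

## 4. Proof of Theorem D

Rescale $u$ so that $\bar f(0)=-1/m$. Choose a scalar product with $\langle\Lambda v,v\rangle\ge c|v|^2$. Then $\|2^{-\Lambda}\|<1$.

### 4.1 The case $q\ge m$

Fix a small $\sigma$, and then a small $r>0$. Put $\kappa=r^2$. At time $n$ use the coordinates

$$u^{-m}=n(1+r\xi),\qquad \theta=\vartheta,\qquad v=r^2\eta.$$

We work on $\{|\xi|,|\eta|\le C_0,\ |\operatorname{Im}\vartheta|\le5\sigma\}$, where $C_0$ is a large constant depending on $\Lambda$. There the step from time $n$ to time $n+1$ is

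$$X\mapsto X+(0,\omega,0)+\tfrac1nV(X)+O_r(n^{-1-1/m}),$$

$$V=\Big(\frac{-mf_0-1-r\xi}{r},\ \frac{h_0}{1+r\xi},\ \frac{g_0}{r^2(1+r\xi)}\Big).$$

The functions $f_0,g_0,h_0$ are $f,g,h$ evaluated at $(0,r^2\eta,\vartheta)$, except that $h_0=0$ if $q>m$. The average of $V$ satisfies, uniformly in $r$,

$$\bar V=(-\xi,\ \alpha,\ \Lambda\eta)+O\big(r(|\xi|+|\eta|)\big),\qquad\alpha\in\mathbb R^d.\tag{4}$$

**Averaging.** Put

$$e(N)=N^{-1/(2m)}+\sum_{l\ne0}e^{-\sigma|l|}\min\Big(1,\frac1{\delta_l\sqrt N}\Big).$$

By non-resonance, $e(N)\to0$. Split $[N,2N)$ into blocks $[n,n+T)$ with $\sqrt N\le T\le3\sqrt N$. The map over one block is

$$X\mapsto X+(0,T\omega,0)+\frac1n\sum_{j<T}V(\xi,\vartheta+j\omega,\eta)+O_r\Big(\frac{T^2}{n^2}+\frac T{n^{1+1/m}}\Big).$$

Expand $V$ in Fourier series on $|\operatorname{Im}\vartheta|\le4\sigma$, and use $|\sum_{j<T}e^{2\pi ijl\cdot\omega}|\le\min(T,1/\delta_l)$. Up to an error $O_r(\frac Tne(N))$, the block map is the rotation by $T\omega$ composed with the flow of $\bar V$ for time $\log\frac{n+T}n$.

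This flow commutes with rotations, and the times add up to $\log2$. By the discrete Gronwall inequality, the total error over $[N,2N)$ is $O_r(e(N))$.

Let $N_j=2^jN$. By (4), the map from time $N_j$ to time $N_{j+1}$ has the form (3), with $\ell=\frac12$, $A=2^\Lambda$ and

$$|E_j(X)|\le Cr(|\xi|+|\eta|)+C_r\,e(N_j)\quad\text{on }D_2.\tag{5}$$

For $N$ large, Lemma 2 applies with $\varepsilon=Cr$.

**Existence and uniqueness.** Given a small $u$, take $N=\lfloor u^{-m}\rfloor$, so that $|\xi_0|<\frac34$. Since $\ell=\frac12$, the inequality $|\xi_j|<\frac34$ persists.

The real orbit given by Lemma 2(a) therefore stays in $D_1$ and comes from a true orbit of $G$. Comparison with the flow of $\bar V$ gives $|\eta|\le Cr\le1$ and $u_n\le2u$ at the intermediate times too. Conversely, an orbit of $G$ with $|v|\le\kappa$ gives an orbit in $D_1$, so it starts on the graph of $\Phi$. Thus $\varphi$ exists, is unique, and is locally Lipschitz.

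**Smoothness.** Given $s$, repeat the construction with a smaller $r$. By uniqueness and Lemma 2(c), $\varphi$ is $C^s$ for sufficiently small $u$. Every point of the graph reaches that region under an iterate of $G$, which is a local diffeomorphism. So the whole graph is a $C^s$ manifold. Since it is a locally Lipschitz graph, $\varphi$ is $C^s$.

**Analyticity.** By Lemma 2(b), it suffices to show that $\operatorname{Im}\vartheta$ changes by less than $\sigma/2$ along every segment starting over $B$.

If $q>m$, the $\vartheta$-component of $E_j$ is $O(N_j^{1-q/m})$. The sum over $j$ is small for large $N$.

Now let $q=m$ and $\beta_2=0$. We have

$$\sum_{j\ge0}\min\Big(1,\frac1{\delta_l\sqrt{N_j}}\Big)\le C\Big(1+\log\frac1{\delta_l}\Big)\le Ce^{\sigma|l|/2}.$$

By dominated convergence, $\sum_je(N_j)\to0$ as $N\to\infty$.

Along a segment put $\varepsilon_j=|\hat E_j(X_j)|$. Then

$$|\xi_{j+1}|\le\tfrac12|\xi_j|+\varepsilon_j,\qquad|\eta_j|\le\mu(|\eta_{j+1}|+\varepsilon_j),\qquad\eta_J=0.$$

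Hence $\sum(|\xi_j|+|\eta_j|)\le C(1+\sum\varepsilon_j)$. The bound (5) also holds for $\hat E_j$. Summing it, and using that $r$ is small, gives

$$\sum_j\varepsilon_j\le Cr+2C_r\sum_je(N_j)<\sigma/2$$

for large $N$. This finishes the case $q\ge m$.

*Remark.* If $q>m$ and $G$ depends analytically on a parameter $\lambda$, then $\varphi$ is jointly analytic. Normalize $\bar f(0)=-1/m$ for all $\lambda$, write $\lambda=\lambda_0+r\lambda'$, and append to $b$ the coordinate $\lambda'$, which the dynamics leaves fixed. The estimates are unchanged.

### 4.2 The case $q<m$, $\beta_1=0$

Here $m\ge2$. In the coordinates $Y=(\log u,v,\theta)$ we can write

$$G(Y)=Y+(0,0,\omega)+\sum_{i\ge1}u^iV_i(v,\theta).$$

For $i<m$, only the $\theta$-component of $V_i$ can be nonzero.

Since $\beta_1=0$, the equation $\chi(v,\theta+\omega)-\chi(v,\theta)=V_i-\bar V_i$ has an analytic solution with zero average. Conjugation by $Y\mapsto Y+u^i\chi$ replaces $V_i$ with $\bar V_i$ and leaves lower orders unchanged. For $i<m$ it changes only the coordinate $\theta$, so it does not affect the first two components of $V_1,\dots,V_m$. We do this for $i=1,\dots,3m+1$.

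Next, substituting $v+v_iu^i$ for $v$ adds $(\Lambda+i/m)v_i$ to the coefficient of $u^{m+i}$ in $v'|_{v=0}$. These matrices are invertible, so we can remove these coefficients in turn. We obtain

$$
\begin{aligned}
u'&=R(u)\big(1+O(|v|+|u|^{3m+2})\big),\\
v'&=v+u^m\big(\Lambda+O(|u|+|v|)\big)v+O(u^{3m+2}),\\
\theta'&=\theta+\omega+\Omega(u)+O(|v|+|u|^{3m+2}),
\end{aligned}
$$

where $R(u)=u-u^{m+1}/m+\cdots$ and $\Omega(0)=0$.

Consider a real orbit that stays in a small box. If $|v|\ge u^{2m+1}$ at some time, then $|v'|\ge(1+cu^m)|v|$ from then on, which is impossible. So $\eta=v/u^{2m+1}$ satisfies $|\eta|<1$ on every such orbit.

We have

$$R(u)^{-i}-u^{-i}=\tfrac imu^{m-i}+\cdots,\qquad\log R(u)-\log u=-\tfrac1mu^m+\cdots.$$

Solving triangular systems, we find functions $Z$ and $\Theta$ such that $Z-u^{-m}$ and $\Theta$ are real linear combinations of $u^{1-m},\dots,u^{-1},\log u$, and

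$$Z\circ R-Z=1+O(u^{m+1}),\qquad\Theta\circ R-\Theta=\Omega+O(u^{m+1}).$$

At time $n$ use the coordinates $\xi=Z(u)-n$, $\vartheta=\theta-\Theta(u)$ and $\eta$. Since $d\Theta/dZ=O(u)$, we have $\operatorname{Im}(\theta-\vartheta)=O(n^{-1/m})$ for bounded complex $\xi$. So one step is holomorphic on a fixed complex domain, where it equals

$$\big(\xi,\ \vartheta+\omega,\ \eta+\tfrac1n\Lambda'\eta\big)+O(n^{-1-1/m}),\qquad\Lambda'=\Lambda+\tfrac{2m+1}m.$$

The dyadic maps have the form (3), with $\ell=1$, $A=2^{\Lambda'}$ and $|E_j|\le CN_j^{-1/m}$. These errors have a small sum. Hence segments starting over $B$ stay in the interior of $D_1$, and orbits starting over $B$ with $|\eta_j|\le1$ stay in $D_1$. Lemma 2(a),(b) gives existence, uniqueness and analyticity in the new coordinates.

The function $v=u^{2m+1}\Phi$ has first derivatives $O(u^m)$ with respect to $(u,\theta)$. The normalizing change of variables is a diffeomorphism equal to the identity on $u=0$. So the manifold is also an analytic graph in the original coordinates. ∎

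## 5. Proof of Corollary C

**Part 1.** On $W$, the limit $\Psi=\lim(\theta_n-n\omega)=\theta+O(u^{q-m})$ exists uniformly on the complex domains of §4.1. By Cauchy's estimates, $z=u^{-m}$ (with $u$ normalized as in §4) and $\Psi$ are analytic coordinates on $W$.

In these coordinates $F$ is $(z,\Psi)\mapsto(z+O(1),\Psi+\omega)$, and it is holomorphic on $z$-discs of radius $cz$. Hence $\partial_zz'=1+O(1/z)>0$. Unique ergodicity gives $z_T\ge z+1$ for a fixed $T$ and all large $z$. It also gives $z_n\sim n$, uniformly on compact sets.

Choose a smooth function $\chi(z)$ that rises from $0$ to $1$ on an interval far out, with $\chi'>0$ inside that interval. Take the interval longer than any single step. Put

$$Z_0=\sum_{n<0}\chi(z_n)+\sum_{n\ge0}(\chi(z_n)-1),$$

omitting backward iterates that have left the coordinate domain. The sums are locally finite. For large $z$ we have $Z_0\circ F=Z_0+1$ and $\partial_zZ_0>0$, and $Z_0\sim z$.

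The quotient of $\{Z_0>C\}$ by $F$ is thus a compact real-analytic manifold, and $Z_0\bmod1$ is a smooth circle-valued function on it. By the Morrey–Grauert theorem [G], smooth maps between compact real-analytic manifolds are $C^1$-limits of analytic maps. This gives an analytic $Z$ with the same three properties as $Z_0$.

The map $u\mapsto u+\frac12\bar cw_*u^k$ has a real-analytic Fatou coordinate $\mathcal Z(u)\sim z(u)$, which conjugates it to translation by 1. Take $K(u,\theta)=(Z,\Psi)^{-1}(\mathcal Z(u),\theta)$.

**Part 2.** The time-$T$ map belongs to $\mathcal F(k,p,T\omega)$, with averages $T\bar a$ and $T\bar c$. The set of $T\in[1,2]$ with $\operatorname{dist}(Tl\cdot\omega,\mathbb Z\setminus\{0\})<|l|^{-d-1}$ has measure $O(|l|^{-d-1})$. By the Borel–Cantelli lemma, for almost every $T$ the vector $T\omega$ is non-resonant and inherits the condition $\beta_1=0$ or $\beta_2=0$.

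Apply Theorem A to this map. On its stable set $|y|=o(x)$, so $x$ stays positive and small at intermediate times. The flow therefore has the same stable set. ∎

## 6. The family of counterexamples

From now on $q\le m$. Consider

$$F_{a,h}(x,y,\theta)=\big(x+y,\ y+(1+a(\theta))x^k,\ \theta+\omega+x^ph(\theta)\big).$$

The pair $(a,h)$ ranges over a small closed ball $\mathcal B$ about $0$ in the Banach space of real pairs with $\bar h=0$, with norm $\sum_l(|\hat a_l|+|\hat h_l|)e^{\sigma|l|}$. The width $\sigma>0$ will depend only on $\omega$ and $k$. We prove Theorem B for a residual subset of $\mathcal B$.

In the coordinates $(t,w,\theta)$, with $t=\log u$, the map is

$$G:\quad t'=t+\tfrac12\log(1+u^mw),\qquad w'=\frac{w+(1+a(\theta))u^m}{(1+u^mw)^\gamma},\qquad\theta'=\theta+\omega+u^qh(\theta).$$

Distances refer to these coordinates. Let $\mathcal N=\{u\le u_*,\ |w+\gamma^{-1/2}|\le\kappa\}$. Choose $\kappa$ small, and then $u_*$ and $\mathcal B$ small. The following hold uniformly on $\mathcal N$ and $\mathcal B$.

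- At each step $u^{-m}$ increases by an amount between two positive constants. In particular $t-t'\asymp u^m$.
- $\|DG^{\pm1}\|\le1+C|u|^q$, also on a complex neighbourhood of fixed width.
- If $|w+\gamma^{-1/2}|\ge\kappa/2$, then this quantity increases by at least $cu^m$.

So $\mathcal N$ splits into the set of points that never leave it and the sets $U^+$, $U^-$ of points that leave through the top and the bottom. By Lemma 1 the first set represents $W$. The conditions $X\in U^\pm$ are open jointly in $X$ and $(a,h)$. In particular, every vertical segment of $\mathcal N$ meets $W$.

For $i\ge1$ put

$$\mathcal K_i=\{2^{-i-1}u_*\le u\le2^{-i}u_*,\ |w+\gamma^{-1/2}|\le\kappa/2\}.$$

Every point with smaller $u$ and $|w+\gamma^{-1/2}|\le\kappa/2$ has a backward iterate in $\mathcal K_i$.

We will define countably many closed subsets $\mathcal E_{i,M}$ of $\mathcal B$ that contain all pairs with a regular stable set. By Baire's theorem, it suffices to show that each has empty interior. If one has an interior point, it has an interior point $(a_0,h_0)$ consisting of trigonometric polynomials.

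**Coordinates near such a pair.** Choose trigonometric polynomials $\chi,\zeta$ with

$$\chi(\theta+\omega)-\chi(\theta)=a_0-\bar a_0,\qquad\zeta(\theta+\omega)-\zeta(\theta)=h_0.$$

Put $w_0=-\sqrt{(1+\bar a_0)/\gamma}$, $\lambda=2\gamma|w_0|$, and

$$v=w-w_0-u^m\chi(\theta),\qquad\vartheta=\theta-u^q\zeta(\theta).$$

For $(a_0+a_1,h_0+h_1)\in\mathcal B$ and small $u$, substitution gives

$$
\begin{aligned}
t'&=t+u^m\big(\tfrac12(w_0+v)+O(u)\big),\\
v'&=v+u^m\big((\lambda-\gamma v)v+a_1(\vartheta)+O(u)\big),\\
\vartheta'&=\vartheta+\omega+u^q\big(h_1(\vartheta)+O(u)\big).
\end{aligned}\tag{6}
$$

The remainders and their first derivatives in $(t,v,\vartheta)$ are $O(u)$, uniformly in $a_1,h_1$. Also $\lambda-\gamma v\ge1$ on $\mathcal N$ for small $u$.

For a large $l\in\mathbb Z^d$ and a small $\epsilon>0$ we will take

$$h_1(\theta)=\frac{\epsilon\,l}{2\pi|l|^2}\sin(2\pi l\cdot\theta).\tag{7}$$

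The resonant angle $\psi=2\pi l\cdot\vartheta\pmod{2\pi}$ then satisfies

$$\psi'=\psi+u^q\big(\epsilon\sin\psi+O(|l|u)\big)+O(\delta_l).\tag{8}$$

Moreover $Dh_1(\vartheta)=\epsilon\cos\psi\cdot\Pi$, where $\Pi$ is the orthogonal projection onto $\mathbb Rl$. Thus $\psi=0$ repels as long as $\epsilon u^q\gg\delta_l$.

Constants below may depend on $a_0,h_0,i,M$, but not on $l$.

## 7. Proof of Theorem B(2)

Let $q<m$ and $\beta_1>0$. Choose $\sigma$ so small that, along a sequence $|l|\to\infty$,

$$\delta_l\le\epsilon^{2+m(5m+4)},\qquad\text{where }\epsilon=e^{-2\sigma|l|}.$$

Let $\mathcal E_{i,M}$ be the set of pairs with the following property: for all $X\in\mathcal K_i\cap U^+$ and $0<r<1/M$, the ball $B(X,r)$ contains an open ball of radius $r^M$ disjoint from $U^-$. This set is closed, by the joint openness of $U^\pm$ and compactness of the set of possible centres.

Suppose that near each of its points close to $\mathcal T$, the set $W$ lies in a Hölder graph in some $C^1$ chart. Fix a large $i$, and cover the part of $W$ near $\mathcal K_i$ by finitely many such charts. A point $X\in\mathcal K_i\cap U^+$ close to $W$ is the vertex of an open power cusp of uniform size, pointing away from the graph. This cusp is connected, misses $W$ and meets $U^+$, so it lies in $U^+$. If $X$ is not close to $W$, a ball of uniform size about $X$ lies in $U^+$. Hence the pair belongs to some $\mathcal E_{i,M}$.

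It remains to show that $\mathcal E_{i,M}$ has empty interior. Suppose not, and take $(a_0,h_0)$ as in §6. Perturb it by (7) and by

$$a_1=\epsilon\big(\cos(2\pi l\cdot\theta)-\tfrac34\big).$$

The perturbation has norm $O(e^{-\sigma|l|})$, so the new pair lies in $\mathcal E_{i,M}$ for large $l$. Put

$$\mu_1=\epsilon^5,\qquad\mu_2=\epsilon^{5m+3},\qquad\mu_3=\epsilon\mu_2.$$

By (6) and (8),

$$
\begin{aligned}
v'&=v+u^m\big((\lambda-\gamma v)v+\epsilon(\cos\psi-\tfrac34)+O(\epsilon^5)\big)&&\text{for }u\le\mu_1,\\
\psi'&=\psi+\epsilon u^q(\sin\psi+O(\epsilon))&&\text{for }\mu_3\le u\le\mu_1.
\end{aligned}
$$

**Step 1: escape criteria.** If $u\le\mu_1$ and $\pm v\ge3\epsilon$, then $|v|$ increases by at least $\epsilon u^m$ at each step. The point therefore lies in $U^\pm$. Furthermore,

$$\tfrac12\mu_2\le u\le\mu_1,\quad\cos\psi\le\tfrac12,\quad v\le\epsilon^2\quad\Longrightarrow\quad\text{the point lies in }U^-.\tag{9}$$

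Indeed, the inequality $\cos\psi\le\frac12$ persists while $u\ge\mu_3$, and meanwhile $v'\le v-\epsilon u^m/5$. So $v$ reaches $-3\epsilon$ while $u$ decreases by only a bounded factor.

**Step 2: a reference orbit.** Take a point with $u=\mu_3$, $v=3\epsilon$ and $\psi=0$. Iterate it backwards to a point $R_0\in\mathcal K_i\cap U^+$, and write $R_n=G^nR_0$.

On the part of this orbit with $\mu_3\le u\le\mu_1$, we have $|\psi|\le\frac1{10}$ and $|v|\le3\epsilon$, because the opposite inequalities persist forwards. On this part, $v\ge0$ implies $v'\ge v+\epsilon u^m/5$. Between the levels $\mu_2$ and $\mu_3$ we have $\sum u^m\asymp\log(1/\epsilon)$. It follows that

$$v(R_n)\le0\quad\text{whenever }\mu_2\le u(R_n)\le\mu_1.\tag{10}$$

Let $n_1$ be the first time with $u(R_n)\le\mu_1/2$, and let $n_2$ be the last time with $u(R_n)\ge\mu_2$. Put

$$S=\epsilon\sum_{n_1\le n<n_2}u(R_n)^q\asymp\epsilon\mu_2^{q-m}\ge\epsilon^{-5m-2}.$$

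Then $n_1=O(\epsilon^{-5m})=o(\epsilon S)$. So $G^{n_1}$ distorts distances on $B(R_0,e^{-\epsilon S})$ by a factor at most $e^{o(\epsilon S)}$.

**Step 3: a cone.** For two points, with angles lifted to $\mathbb R^d$, put

$$\Delta^{\rm u}=|\Pi\Delta\vartheta|,\qquad\Delta^{\rm c}=\max\big(|\Delta t|,\ |\Delta v|,\ |(I-\Pi)\Delta\vartheta|\big).$$

Suppose they lie in the same lifted strip $|\psi|\le\pi/3$, with $u\le\mu_1$ and $\Delta^{\rm c}\le\epsilon^2$. Since $m\ge q+1$, (6) gives

$$(\Delta^{\rm c})'\le\Delta^{\rm c}+C\epsilon^5u^q(\Delta^{\rm c}+\Delta^{\rm u}),\qquad(\Delta^{\rm u})'\ge(1+\tfrac13\epsilon u^q)\Delta^{\rm u}-C\epsilon u^q\Delta^{\rm c}.$$

So the cone $\Delta^{\rm c}\le\epsilon^2\Delta^{\rm u}$ is preserved, and inside it $\Delta^{\rm u}$ grows by a factor at least $1+\epsilon u^q/4$. Outside it, $\Delta^{\rm c}$ grows by a factor at most $1+C\epsilon^3u^q$.

**Step 4: the contradiction.** Let $X\in B(R_0,e^{-\epsilon S})\setminus U^-$, and compare its orbit with $R_n$. At time $n_1$ their distance is at most $e^{-\epsilon S/2}$.

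Follow the orbits until time $n_2$, or until the orbit of $X$ first leaves the strip. Before the pair enters the cone, $\Delta^{\rm c}\le e^{-\epsilon S/2+C\epsilon^2S}\le\epsilon^2$. Afterwards, $\Delta^{\rm c}\le\epsilon^2\Delta^{\rm u}\le\epsilon^2$. At an exit time we would therefore have $v\le\epsilon^2$ by (10), and then $X\in U^-$ by (9). So the orbit of $X$ stays in the strip throughout $[n_1,n_2]$.

By the definition of $\mathcal E_{i,M}$, such points $X$ fill a ball of radius $e^{-M\epsilon S}$. Its image at time $n_1$ contains two points with $\Delta^{\rm c}=0$ and $\Delta^{\rm u}=e^{-(M+1)\epsilon S}$. By Step 3, at time $n_2$ they satisfy

$$\Delta^{\rm u}\ge e^{S/5-(M+1)\epsilon S}>1.$$

This exceeds the width of the strip, a contradiction. ∎

## 8. Proof of Theorem B(1)

Let $q=m$ and $\beta_2>0$. Choose $\sigma$ so that $\log(1/\delta_l)\ge e^{16\sigma|l|}$ along a sequence $|l|\to\infty$.

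We will find two nearby maps whose stable graphs differ by roughly $s^r$ over a long range of distances $s$ from the repeller, where $r$ is a half-integer. This is incompatible with uniform analyticity.

**Lemma 3.** *In the setting of (6), suppose that $\eta=\mu+\|a_1\|_{C^1}$ and $\|h_1\|_{C^1}$ are small, where $\mu>0$. Then $W\cap\{u\le2\mu\}$ is a graph $v=\varphi(t,\vartheta)$ with $|\varphi|+\operatorname{Lip}\varphi\le C\eta$.*

*Proof.* By (6), points with $|v|\ge C_1\eta$ escape, for a suitable $C_1$. Suppose that two points of $W$ satisfy $|\Delta v|>C_2\eta\Delta$, where $\Delta$ is their distance in $(t,\vartheta)$ and $C_2\gg C_1$. Then $\Delta\le1$. The map $t\mapsto t+\frac12w_0u^m$ does not expand distances, so (6) gives

$$|\Delta v'|\ge(1+cu^m)|\Delta v|,\qquad\Delta'\le\Delta+Cu^m\big(|\Delta v|+(\eta+\|h_1\|_{C^1})\Delta\big).$$

The assumed inequality therefore persists, and $|\Delta v|\to\infty$, which is impossible. Finally, every vertical segment meets $W$. ∎

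Apply the lemma first with $a_0=h_0=0$. After shrinking $\mathcal B$ and $u_*$, it shows that $W$ is a graph $w=\phi(t,\theta)$ over all of $\{u\le u_*\}$, for every pair in $\mathcal B$.

Let $\mathcal E_{i,M}$, for $M\ge2$, be the set of pairs for which $\phi$ extends holomorphically, with bound $M$, to the complex $1/M$-neighbourhood of the projection of $\mathcal K_i$. This set is closed, by Montel's theorem and the joint closedness of the condition $X\in W$. Every pair whose graph is analytic near $\mathcal T$ lies in some $\mathcal E_{i,M}$.

Suppose that $\mathcal E_{i,M}$ has an interior point $(a_0,h_0)$ as in §6. For large $l$ in our sequence, choose

$$\epsilon\in[e^{-2\sigma|l|},\,2e^{-2\sigma|l|}]\quad\text{such that}\quad r:=\lambda/\epsilon\in\mathbb Z+\tfrac12.$$

Then $\delta_l\le\exp(-\epsilon^{-8})$ and $|l|=O(\log(1/\epsilon))$. Put

$$R=\lceil\epsilon^{-2}\rceil,\qquad a_1=e^{-\epsilon^{-3}}\sin^{2R}(2\pi l\cdot\theta),\qquad\mu=e^{-\epsilon^{-4}}.$$

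With $h_1$ as in (7), let $G$ and $\tilde G$ be the maps of the pairs $(a_0,h_0+h_1)$ and $(a_0+a_1,h_0+h_1)$. The norm of $a_1$ is at most $\exp(-\epsilon^{-3}+2R\sigma|l|)$. So for large $l$ both pairs lie in $\mathcal E_{i,M}$, and $\eta=\mu+\|a_1\|_{C^1}\le\epsilon^{10}$. Let $\varphi$ and $\tilde\varphi$ be their graphs from Lemma 3.

**Step 1: analyticity at the level $u=\mu$.** There is $C_3\ge1$ such that $\varphi$ and $\tilde\varphi$ extend holomorphically, with bound 2, to the ball of radius

$$\rho=\mu^{C_3}$$

about any real point $(\log\mu,\vartheta)$.

To see this for $\varphi$, let $X\in W$ lie over that point, and choose $n$ with $G^{-n}X\in\mathcal K_i$. Along this piece of orbit $\sum u^m\le C\log(1/\mu)$. Since $q=m$, the derivatives of $G^{\pm n}$ are bounded by $\mu^{-C}$ along nearby complex orbits.

Hence $H=(w-\phi)\circ G^{-n}$ is holomorphic and uniformly bounded on a ball of radius $\mu^C$ about $X$, and $|dH(X)|\ge\mu^C$. Its real zeros lie on the 1-Lipschitz graph of $\varphi$, so $|\partial_vH(X)|\ge c\mu^C$. Cauchy's estimates and the implicit function theorem give the claim. The same argument applies to $\tilde\varphi$.

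**Step 2: the difference of the graphs.** Follow a $G$-orbit on the graph of $\varphi$, starting at $u=\mu$. Put

$$D_n=(\varphi-\tilde\varphi)(t_n,\vartheta_n),\qquad\tau_n=\sum_{j<n}u_j^m.$$

The maps $G$ and $\tilde G$ differ only in the $v$-component, by $(1+O(u))u^ma_1(\theta)$. Changing $v$ by $D_n$ changes $(t',\vartheta')$ by $O(u^m|D_n|)$. So (6), Lemma 3 and the invariance of both graphs give

$$D_{n+1}=\big(1+(\lambda+O(\eta))u_n^m\big)D_n-(1+O(\eta))u_n^ma_1(\theta_n).$$

Since $D_n$ is bounded, we obtain

$$e^{\epsilon^{-3}}D_0=\sum_{n\ge0}(1+O(\eta))\,u_n^m\,e^{-(\lambda+O(\eta))\tau_n}\sin^{2R}(2\pi l\cdot\theta_n).\tag{11}$$

All terms of this sum are nonnegative.

**Step 3: motion near the repeller.** Let $N=\lfloor\exp(\epsilon^{-7})\rfloor$. Then $\tau_N\ge c\epsilon^{-7}$, and $\delta_l\le u_n^{m+1}$ for $n\le N$.

By (8), during these times $\psi$ moves strictly outwards at $\psi=\pm\sqrt\mu$. Leaving the interval $|\psi|\le\sqrt\mu$ by time $N$ to the right, and leaving it to the left, are therefore disjoint open conditions on the initial point. By connectedness, there is $\vartheta_*$ such that the $G$-orbit on $W$ over $(\log\mu,\vartheta_*)$ has $|\psi_n|\le\sqrt\mu$ for all $n\le N$.

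Define

$$f(s)=e^{\epsilon^{-3}}(\varphi-\tilde\varphi)\Big(\log\mu,\ \vartheta_*+\frac{s\,l}{2\pi|l|^2}\Big).$$

By Step 1, $f$ is holomorphic on $|s|\le\rho$, and $|f|\le\rho^{-1}$ there.

For $0<s\le\rho^2$, compare the $G$-orbits on $W$ with parameters $s$ and $0$. Let $d_n$ be the difference of their angles $\psi$, so that $d_0=s$. Let $\Delta_n=\max(|\Delta t|,|(I-\Pi)\Delta\vartheta|)$, so that $\Delta_0=0$. The quantities $u_n,\tau_n,\theta_n$ refer to the orbit with parameter $s$.

If $n<N$ and $\Delta_n\le d_n\le\epsilon$, Lemma 3 gives $|\Delta v|\le C\eta d_n$. Taking differences in (6) then yields

$$\Delta_{n+1}\le\Delta_n+C\eta u_n^md_n,\qquad d_{n+1}=d_n\big(1+\epsilon u_n^m(1+O(\epsilon^2))\big).$$

Thus $\Delta_n\le d_n$ persists. For $n\le N$, up to and including the first time that $d_n>\epsilon$, we have

$$d_n=s\exp\big(\epsilon(1+O(\epsilon^2))\tau_n\big),\qquad|\sin(2\pi l\cdot\theta_n)-\sin d_n|\le2\sqrt\mu.\tag{12}$$

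**Step 4: bounds for $f$.** Put $\nu=1/100$. Note that $\log(1/\rho)=C_3\epsilon^{-4}$ and $r\asymp\epsilon^{-1}$.

Let $y_n=\epsilon^{-1}s\exp(\epsilon(1+C\epsilon^2)\tau_n)$. Once $d_n$ has exceeded $\epsilon$, we have $y_n\ge1$. So (12) gives, for all $n\le N$,

$$\sin^{2R}(2\pi l\cdot\theta_n)\le(4\sqrt\mu)^{2R}+\min(1,y_n)^{2R}\le(4\sqrt\mu)^{2R}+y_n^{\,r-\nu}.$$

Insert this in (11). Since $r\epsilon=\lambda$, the term with $y_n$ carries the total exponential factor $\exp(-(\nu\epsilon+O(\epsilon^2))\tau_n)$. Adding the tail $n>N$, we get, for $0<s\le\rho^2$,

$$0\le f(s)\le C\epsilon^{-r-1}s^{r-\nu}+C(4\sqrt\mu)^{2R}+Ce^{-c\epsilon^{-7}}\le\rho^{-\nu}s^{r-\nu}+\rho^{5r}.\tag{13}$$

Now take $s=\rho^3$. By (12), $d_n$ crosses $[\epsilon/2,\epsilon]$ at times with

$$\tau_n\le\epsilon^{-1}(1+C\epsilon^2)\log(1/s)=O(\epsilon^{-5}),$$

hence before time $N$. Over these times $\sum u_n^m\ge1$ and $|\sin(2\pi l\cdot\theta_n)|\ge\epsilon/4$. Keeping only these terms of (11) gives

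$$f(\rho^3)\ge c\,(\epsilon/4)^{2R}\rho^{3(r+C\epsilon)}\ge\rho^{3r+\nu}.\tag{14}$$

**Step 5: the contradiction.** Let $P=\sum_{n\le J}f_ns^n$ be the Taylor polynomial of $f$ of degree $J=\lceil5r\rceil$. By Cauchy's estimates, $|f-P|\le2\rho^{5r}$ for $|s|\le\rho^2$. So (13) gives

$$|P|\le2\rho^{jr-5\nu}\quad\text{on }[0,\rho^j],\qquad j=2,4.$$

By Bernstein's inequality, a polynomial of degree $J$ bounded by 1 on $[0,1]$ is bounded by $(3+\sqrt8)^J\le6^J$ on the unit disc. Its coefficients obey the same bound. Hence

$$|f_n|\rho^{jn}\le2\cdot6^J\rho^{jr-5\nu}\le\rho^{jr-6\nu},\qquad j=2,4.$$

Use $j=2$ when $n>r$ and $j=4$ when $n<r$. Since $|n-r|\ge\frac12$, in both cases $|f_n|\rho^{3n}\le\rho^{3r+1/2-6\nu}$. Therefore, for large $l$,

$$f(\rho^3)\le(J+1)\rho^{3r+1/2-6\nu}+2\rho^{5r}<\rho^{3r+\nu}.$$

This contradicts (14). So every $\mathcal E_{i,M}$ has empty interior, and Theorem B is proved. ∎

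## References

[BFM1] I. Baldomá, E. Fontich, P. Martín, *Whiskered parabolic tori in the planar $(n+1)$-body problem*, Comm. Math. Phys. 374 (2020). arXiv:1812.01286.

[BFM2] I. Baldomá, E. Fontich, P. Martín, *Invariant manifolds of degenerate tori and double parabolic orbits to infinity in the $(n+2)$-body problem*, Arch. Ration. Mech. Anal. 248 (2024). arXiv:2401.05742.

[BMS] I. Baldomá, P. Martín, D. Scarcella, *Degenerate fixed points of maps in Banach spaces and lattices with decay and their invariant manifolds* (2026). arXiv:2607.25577.

[CF] C. Cufí-Cabré, E. Fontich, *Invariant manifolds of maps and vector fields with nilpotent parabolic tori*, J. Differential Equations 396 (2024), 314–362. arXiv:2310.05630.

[G] H. Grauert, *On Levi's problem and the imbedding of real-analytic manifolds*, Ann. of Math. 68 (1958), 460–472.

[P] M. Ponce, *Towards a semilocal study of parabolic invariant curves for fibred holomorphic maps*. arXiv:1008.3157.
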